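\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ez}{\e\Z^N}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Optimal error estimates for diffusion/redistancing schemes]{Optimal error estimates for discrete diffusion/redistancing schemes for the mean curvature flow}
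\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fully discrete diffusion/redistancing schemes of Chambolle, De Gennaro and Morini for the mean curvature flow. We prove that they converge with no lower bound on the time step $h$ in terms of the space step $\e$, and we give an error estimate which holds through singularities. The worst-case error at time $t$ is of exact order $(\e^2t)^{1/4}$ for the explicit scheme, and of exact order $(\e^2t)^{1/4}+\sqrt{h\log(t/h)}$ for the discrete heat flow scheme, for every $h$. The lower bounds are attained by thin slabs.
\end{abstract}
\maketitle

\section{Introduction}

We estimate the error of a family of fully discrete schemes for the mean curvature flow of boundaries in $\R^N$, $N\ge2$. Each step convolves a function on the grid $\ez$ with a kernel which mimics the heat flow over a time $h$, and then rebuilds a signed distance function from the result. This variant of the Merriman--Bence--Osher algorithm \cite{MBO} goes back to \cite{KN,ERT}. When space is not discretized, Ishii and Kimura \cite{IK} proved its convergence, with a rate for smooth flows.

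The schemes we consider are those of Chambolle, De Gennaro and Morini \cite{CDM}, built on the inf/sup-convolution redistancing of \cite{CDM2}. They prove convergence to the generalized flow for the explicit Euler kernel when $h$ is a fixed multiple of $\e^2$ \cite[Thm.~2.3]{CDM}, and for general kernels when $h\gtrsim\e^2$ \cite[Thm.~4.1]{CDM}. They point out that their method gives no error estimate, and they regard the lower bound on $h$ as a limitation caused by the accumulation of redistancing errors.

We show that the lower bound on $h$ is not needed (Corollary~\ref{cor:conv}), and we determine the error. Since the flow may fatten, we measure the error as is usual for level set methods: it is at most $\delta$ if the computed interface lies between the levels $\pm\delta$ of the level set solution. Our first main result, Theorem~\ref{th:optimal}, gives the worst-case error over all $1$-Lipschitz data, up to dimensional constants, for the explicit and the discrete heat flow schemes and for all admissible time steps. In particular, the explicit scheme converges at the rate $\sqrt\e$, and this rate is optimal. The upper bound comes from an estimate for arbitrary kernels, Theorem~\ref{th:general}. The lower bound comes from a lattice effect: a slab of width $\delta$, tilted by an angle of order $\e/\delta$, does not move by mean curvature, yet the scheme erases it in a time of order at most $\delta^4/\e^2$ (Theorem~\ref{th:slab}). We also prove a stronger estimate for smooth flows (Theorem~\ref{th:smooth}).

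For the level set equation, Deckelnick \cite{Dec} obtained an error bound for the Crandall--Lions scheme \cite{CL}, with steps tied to a regularization parameter; see also \cite{Mit}. Fully discrete thresholding schemes are studied in \cite{MY,LL}, where convergence requires $\e$ to be small with respect to $h$. We know of no earlier error estimate for the schemes of \cite{CDM}.

The proof of the upper bound rests on the fact that the distance to a set moving by mean curvature is a supersolution of the heat equation \cite{Son,ESS,BSS}. As in the comparison principle of \cite{CMP}, we compare two distance functions inside the gap between two fronts. If the gap has width $\delta$, we do so over a time of order $\delta^2$, during which we use only the sign of the redistancing correction. The error $\e^2/\delta$ of the redistancing is therefore paid once per time $\delta^2$, rather than once per step. This explains both the exponent $1/4$ and the absence of a lower bound on $h$.

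Section~\ref{sec:algo} describes the algorithm and states the results. The general estimate is proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. We apply them to specific kernels in Section~\ref{sec:applic}, and treat smooth flows in Section~\ref{sec:smooth}. Section~\ref{sec:concl} lists what remains open, and the appendix contains the estimates on iterated kernels.

\section{The algorithm and its error}\label{sec:algo}

Unless otherwise stated, $c$ and $C$ denote positive constants which depend only on $N$.

\subsection{Kernels and redistancing}
\subsubsection*{Kernels}
A \emph{kernel} is an even function $K:\ez\to[0,\infty)$ with $\sum_jK_j=1$ whose \emph{time step}
\[
h:=\frac1{2N}\sum_j|j|^2K_j
\]
is positive and finite. We write $K*f=\sum_jK_jf(\cdot-j)$ for functions on $\ez$ or on $\R^N$. The consistency error of $K$ at scale $r>0$ is
\begin{equation}\label{eq:Theta}
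\Theta_K(r):=\Big|\frac1{2h}\sum_jK_j\,j\otimes j-I\Big|+\frac1h\sum_jK_j|j|^2\min\Big\{1,\frac{|j|^2}{r^2}\Big\},
\end{equation}
with the operator norm in the first term. The function $\Theta_K$ is nonincreasing, $r^2\Theta_K(r)$ is nondecreasing, and
\begin{equation}\label{eq:steps}
\Theta_K(r)\le1\quad\Longrightarrow\quad \e^2+h\le r^2\Theta_K(r).
\end{equation}
Indeed, the second term in \eqref{eq:Theta} is at least $2N\min\{1,\e^2/r^2\}$. If it is at most $1$, then $\sum_{|j|\le r}K_j|j|^2\ge3h$, and by the Cauchy--Schwarz inequality it is also at least $9h/r^2$.

We call $K$ \emph{isotropic} if the first term in \eqref{eq:Theta} vanishes. In that case
\[
\Theta_K(r)\le\frac{\omega_K}{r^2},\qquad\text{where}\quad\omega_K:=\frac1h\sum_jK_j|j|^4\ge 2N\e^2,\quad \omega_K\ge 4N^2h.
\]
Let $\Delta_\e v=\e^{-2}\sum_{l=1}^N(v(\cdot+\e e_l)-2v+v(\cdot-\e e_l))$, and let $\one_j$ be the unit mass at $j$. The three kernels of \cite{CDM} are isotropic, have time step $h$, and satisfy
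\begin{equation}\label{eq:kernels}
\begin{array}{lll}
\text{explicit } (h\le\e^2/2N):& K=(I+h\Delta_\e)\one_0,&\omega_K=2N\e^2,\\
\text{discrete heat flow:}& K=e^{h\Delta_\e}\one_0,&\omega_K=2N\e^2+4N(N+2)h,\\
\text{implicit:}& K=(I-h\Delta_\e)^{-1}\one_0,&\omega_K=2N\e^2+8N(N+2)h.
\end{array}
\end{equation}

\subsubsection*{Redistancing}
We count the constants $\pm\infty$ among the $1$-Lipschitz functions on $\ez$. For a $1$-Lipschitz $u$, set
\[
\mathrm d^+[u]_i:=\inf_{j:u_j<0}(u_j+|i-j|),\qquad \sd^+[u]_i:=\sup_{j:u_j\ge0}(\mathrm d^+[u]_j-|i-j|),\qquad \sd^-[u]:=-\sd^+[-u].
\]
By \cite[Lemma~2.1 and Prop.~2.2]{CDM}, the functions $\sd^-[u]\le\sd^+[u]$ are $1$-Lipschitz and nondecreasing in $u$, and $w=\sd^+[u]$ satisfies
\begin{gather}
w\le u\ \text{ on }\{u<0\},\qquad w\ge u\ \text{ on }\{u\ge0\},\label{eq:R1}\\
w_i=\sup_{j:w_j\ge0}(w_j-|i-j|).\label{eq:R2}
\end{gather}

\subsection{Algorithm}
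Let $U_0:\R^N\to\R$ be $1$-Lipschitz, for instance the signed distance function $d_E=\dist(\cdot,E)-\dist(\cdot,\R^N\setminus E)$ to a set $E$. A \emph{discrete evolution} from $U_0$ is a sequence of $1$-Lipschitz functions on $\ez$ such that
\[
w^0=U_0|_{\ez},\qquad \sd^-[K*w^k]\le w^{k+1}\le\sd^+[K*w^k].
\]
This covers $\sd^+$, $\sd^-$ and their average. By monotonicity, every discrete evolution lies between the \emph{minimal} one, which always uses $\sd^-$, and the \emph{maximal} one, which always uses $\sd^+$.

We denote by $U$ the unique uniformly continuous viscosity solution \cite{ES,CGG,BSS} of
\[
\partial_tU=|\nabla U|\Div\frac{\nabla U}{|\nabla U|},\qquad U(\cdot,0)=U_0.
\]
Our first result identifies the worst-case error.

\begin{theorem}\label{th:optimal}
There are dimensional constants $c,C,C_*>0$ with the following property. Let $K$ be the explicit kernel with any $0<h\le\e^2/2N$, or the discrete heat kernel with any $h>0$. Let $t=nh\ge C_*(h+\e^2)$, with $n\in\N$, and set
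\[
\delta(t):=(\e^2t)^{1/4}+\sqrt{h\log(t/h)}.
\]
\begin{enumerate}
\item For every $1$-Lipschitz $U_0$ and every discrete evolution from $U_0$, the numbers $w^n_i$ and $U(i,t)$ have the same sign whenever $|U(i,t)|\ge C\delta(t)$.
\item There is a slab whose signed distance function $U_0$ is such that $U(0,t)\le-c\delta(t)$, while every discrete evolution from $U_0$ satisfies $w^n>0$ on $\ez$.
\end{enumerate}
For the explicit kernel, $\delta(t)$ is comparable to $(\e^2t)^{1/4}$.
\end{theorem}

One may run the scheme from $U_0-\lambda$ for every $\lambda$, and approximate $U(i,t)$ by the infimum of the $\lambda$ for which $w^n_i<0$. The theorem says that the worst uniform error of this approximation is of order $\delta(t)$.

In the next result, the case $m=1$ is that of an arbitrary kernel. Taking $m>1$ amounts to redistancing only once every $m$ steps of $J$.

\begin{theorem}\label{th:general}
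Let $K=J^{*m}$ be a convolution power of a kernel $J$, and let $h$ be the time step of $K$. There is a dimensional constant $c>0$ such that, if $\delta>0$ and $T\ge0$ satisfy
\begin{equation}\label{eq:small}
\big(\Theta_J(\delta)+e^{-c\delta^2/h}\big)\big(1+T/\delta^2\big)\le c,
\end{equation}
then every discrete evolution satisfies, for $kh\le T$ and $i\in\ez$,
\begin{equation}\label{eq:main}
\frac\delta2-\dist\big(i,\{U(\cdot,kh)\ge\delta\}\big)\le w^k_i\le\dist\big(i,\{U(\cdot,kh)\le-\delta\}\big)-\frac\delta2.
\end{equation}
\end{theorem}

For $m=1$, \eqref{eq:steps} shows that the exponential can be omitted from \eqref{eq:small}, after decreasing $c$. In particular, for any isotropic kernel with $\omega_K<\infty$, \eqref{eq:main} holds with
\begin{equation}\label{eq:omega}
\delta=C\big(\sqrt{\omega_K}+(\omega_KT)^{1/4}\big).
\end{equation}
We deduce convergence under the assumptions of \cite[Thm.~4.1]{CDM}, without the condition $h\gtrsim\e^2$.

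\begin{corollary}\label{cor:conv}
Let $K^\e$ be kernels with time steps $h=h(\e)\to0$ such that, as $\e\to0$,
\begin{equation}\label{eq:symbol}
\frac1h\sum_jK^\e_j\big(1-\cos(j\cdot\xi)\big)\to|\xi|^2\qquad\text{for all }\xi\in\R^N.
\end{equation}
Let $w^{k,\e}$ be discrete evolutions from $1$-Lipschitz data $U_0^\e$ which converge locally uniformly to $U_0$, and set $d^\e(x,t)=w^{[t/h],\e}_i$ for $x\in i+[0,\e)^N$. Then for every $t>0$,
\begin{equation}\label{eq:limits}
d_{\{U(\cdot,t)\le0\}}\le\liminf_{\e\to0}d^\e(\cdot,t)\le\limsup_{\e\to0}d^\e(\cdot,t)\le d_{\{U(\cdot,t)<0\}}.
\end{equation}
Suppose that there is no fattening, in the sense that $\{U=0\}\subset\overline{\{U<0\}}\cap\overline{\{U>0\}}$ in $\R^N\times(0,\infty)$. Then, for all but countably many $t$, the two bounds coincide and $d^\e(\cdot,t)$ converges locally uniformly.
\end{corollary}

\section{Proof of the error estimate}\label{sec:upper}

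The algorithm, the flow and $\Theta_J$ are invariant under parabolic scaling, so we work at unit scale. We write $P_tf=\Gamma_t*f$ for the heat semigroup on $\R^N$, and fix $c_*:=1/(300N)$.

\subsection{Control in time}
For $\lambda\in\R$, let $D(x,t):=\dist(x,\{U(\cdot,t)\le\lambda\})\in[0,\infty]$. We use two classical facts \cite{ESS,Son,BSS}.
\begin{itemize}
\item[(D1)] The function $t\mapsto D(x,t)^2+2Nt$ is nondecreasing, by comparison with shrinking balls. In particular, $D(x,s)\le D(x,t)+\sqrt{2N(t-s)}$ for $s\le t$.
\item[(D2)] If $D(\cdot,T)$ is finite, then $D$ is lower semicontinuous on $\R^N\times[0,T]$, and is a viscosity supersolution of the heat equation in $\{D>0\}\cap\{0<t<T\}$.
\end{itemize}

\begin{lemma}\label{lem:D}
If $2Nh<1$, $D(x,t)\ge2$ and $D(\cdot,t+h)$ is finite, then
\[
D(x,t+h)\ge\big(P_hD(\cdot,t)\big)(x)-Che^{-c_*/h}.
\]
\end{lemma}
\begin{proof}
By (D1), $D>0$ on $\overline B_1(x)\times[t,t+h]$. For $0\le s\le h$ we also have $P_sD(\cdot,t)\le D(\cdot,t)+1\le D(\cdot,t+s)+2$. With $a=1/(2\sqrt Nh)$, the caloric function
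\[
Z(y,s)=2e^{a^2s-a/\sqrt N}\sum_{l=1}^N\cosh\big(a(y_l-x_l)\big)
\]
is at least $1$ on $\partial B_1(x)$. The maximum principle gives $D(\cdot,t+s)\ge P_sD(\cdot,t)-2Z(\cdot,s)$ in $B_1(x)$ for $s<h$, and (D1) extends this to $s=h$. Finally, $Z(x,h)=2Ne^{-1/(4Nh)}$.
\end{proof}

The next lemma replaces the estimate on balls of \cite{CDM}, which is where $h\gtrsim\e^2$ is used in that paper.

\begin{lemma}\label{lem:time}
Let $(w^k)$ be a maximal evolution. If $-\infty<w^k_i<-(2N+2)$ and $0\le lh\le1$, then $w^{k+l}_i\le w^k_i+2N+1$.
\end{lemma}
\begin{proof}
We show by induction that $w^{k+l}_j\le\phi^l_j:=w^k_i+\frac14+|j-i|^2+2Nlh$ for all $j$. For $l=0$ this follows from $r\le\frac14+r^2$. If it holds for $l-1$, then $K*w^{k+l-1}\le K*\phi^{l-1}=\phi^l$. Where $|j-i|\le1$ we have $\phi^l_j<0$, so $w^{k+l}_j\le\phi^l_j$ by \eqref{eq:R1}. Where $|j-i|>1$, we have $w^{k+l}_j\le w^{k+l}_i+|j-i|\le\phi^l_j$.
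\end{proof}

\subsection{A local comparison estimate}
Here $K=J^{*m}$, and
\[
\theta:=\Theta_J(1)+e^{-c_*/h}
\]
is assumed to be smaller than a dimensional constant. Then $h$ is small, and $\e^2\le\theta$ by \eqref{eq:steps}.

We fix two radial, radially nonincreasing functions. The first is a cut-off $\chi\in C^4(\R^N)$, equal to $1$ on $B_{1/2}$, positive in $B_1$, and equal to $(1-|x|)_+^5$ for $|x|\ge3/4$. Since $\Delta\chi\ge0$ near $\partial B_1$, there is $\Lambda>0$ such that $\Delta\chi\ge-\Lambda\chi$.

The second is a probability density $\rho$ with $\widehat\rho\in C_c^\infty(B_1)$. One may take a multiple of $\int_{|x|}^\infty s\,\phi(s)^2\,ds$, where $\phi\neq0$ is real and radial with $\widehat\phi\in C_c^\infty(B_{1/2})$; indeed the gradient of this function is $-x\phi^2$. Let $\rho_\sigma=\sigma^{-N}\rho(\cdot/\sigma)$. With $s=\sqrt{\sigma^2+t}$, we have
\begin{equation}\label{eq:schwartz}
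|\nabla^lP_t\rho_\sigma(x)|\le Cs^{-N-l}(1+|x|/s)^{-N-4}\qquad(0\le l\le4),
\end{equation}
because the functions $\widehat\rho(a\xi)e^{-(1-a^2)|\xi|^2}$, $0\le a\le1$, are bounded in the Schwartz class.

Let $\|f\|:=\int(1+|x|)|f|\,dx$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
There is a dimensional constant $C_0\ge1$ such that, with $\sigma:=\sqrt{C_0\theta}\le1$,
\begin{gather}
\|K*f-P_hf\|\le Ch\theta\max_{0\le l\le4}\|\nabla^lf\|,\label{eq:Ka}\\
\sum_{|j|\ge1/4}|j|K_j+\int_{|y|\ge1/8}|y|\Gamma_h(y)\,dy\le Ch\theta,\label{eq:Kb}\\
\int|x|\,\big|K^{*k}*\rho_\sigma-P_{kh}\rho_\sigma\big|\,dx\le\frac{C\theta}{\sqrt{\theta+kh}}\qquad(0\le kh\le1).\label{eq:Kc}
\end{gather}
\end{lemma}

We now compare a subsolution for $K$ with a supersolution for $P_h$. The error is of order $\theta$ over a unit time, although the functions are only Lipschitz.

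\begin{proposition}\label{prop:local}
Let $0<nh\le1$. For $0\le k\le n$, let $v^k,z^k:\R^N\to\R$ be $L$-Lipschitz with $|v^k(0)|,|z^k(0)|\le L$. Assume that, for $k<n$,
\[
v^{k+1}\le K*v^k\ \text{ and }\ z^{k+1}\ge P_hz^k\ \text{ in }B_1,\qquad v^k\le z^k\ \text{ in }B_2.
\]
Then
\[
\int\chi\rho_\sigma\,(z^n-v^n)\,dx\ge c\inf_{B_1}(z^0-v^0)-\frac{CL\theta}{\sqrt{\theta+nh}}.
\]
\end{proposition}
\begin{proof}
We may assume $L=1$. Write $\langle f,g\rangle=\int fg$, and set
\[
q_k=K^{*k}*\rho_\sigma,\qquad g_k=P_{kh}\rho_\sigma,\qquad\beta=e^{-\Lambda h},\qquad\mu_k=P_h(\chi g_k)-\beta\chi g_{k+1}.
\]
The function $P_tg_k$ is radially nonincreasing, so $\nabla\chi\cdot\nabla P_tg_k\ge0$. Hence $e^{-\Lambda t}\chi P_tg_k$ is a subsolution of the heat equation, and $\mu_k\ge0$.

\emph{Step 1.} We claim that, if $f$ is $1$-Lipschitz with $|f(0)|\le1$ and $k<n$, then
\begin{equation}\label{eq:claim}
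\big|\langle K*(\chi q_k)-\beta\chi q_{k+1}-\mu_k,f\rangle\big|\le\frac{Ch\theta}{\sqrt{(k+1)h}}.
\end{equation}
Let $I_k$ be the left-hand side of \eqref{eq:Kc}. Since $I_0=0$, both $I_k$ and $I_{k+1}$ are at most $C\theta/\sqrt{(k+1)h}$. Since $\int(q_k-g_k)=0$ and $\chi f$ is $C$-Lipschitz,
\begin{equation}\label{eq:zero}
|\langle\chi(q_k-g_k),f\rangle|\le CI_k\qquad(0\le k\le n).
\end{equation}
Define $[K]g:=K*(\chi g)-\chi\,K*g$, and $[P_h]g$ in the same way. The function tested in \eqref{eq:claim} equals
\begin{equation}\label{eq:three}
[K](q_k-g_k)+\big([K]-[P_h]\big)g_k+(1-\beta)\chi(q_{k+1}-g_{k+1}).
\end{equation}
By \eqref{eq:zero}, the last term contributes at most $ChI_{k+1}$.

Next, $\langle[K]g,f\rangle=\langle g,S\rangle$, where
\[
S(x)=\sum_jK_j\big(\chi(x)-\chi(x+j)\big)f(x+j).
\]
Writing $f(x+j)=f(x)+O(|j|)$ and using $|K*\chi-\chi|\le Ch$, we get $|S(x)|\le Ch(1+|x|)$. If $|x|\le1/4$, only the terms with $|j|\ge1/4$ contribute, so $|S(x)|\le Ch\theta$ by \eqref{eq:Kb}. The same bounds hold with $P_h$ in place of $K$. In particular $|S(x)|\le Ch(|x|+\theta)$, so the first term of \eqref{eq:three} contributes at most $Ch(I_k+\theta)$.

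For the second term, write $g_k=g'+g''$ with $g'=\chi(4\,\cdot)g_k$. As $g'$ is supported in $\overline B_{1/4}$, its contribution is at most $Ch\theta$. As $g''$ vanishes in $B_{1/8}$, \eqref{eq:schwartz} gives $\|\nabla^lg''\|\le C$ for $l\le4$. Applying \eqref{eq:Ka} to $g''$ and to $\chi g''$, we see that its contribution is also at most $Ch\theta$. This proves \eqref{eq:claim}.

\emph{Step 2.} Set $Y_k=\langle\chi g_k,z^{n-k}\rangle-\langle\chi q_k,v^{n-k}\rangle$. For $k<n$, the assumptions and \eqref{eq:claim} give
\begin{align*}
Y_k&\ge\langle P_h(\chi g_k),z^{n-k-1}\rangle-\langle K*(\chi q_k),v^{n-k-1}\rangle\\
&\ge\beta Y_{k+1}+\langle\mu_k,z^{n-k-1}-v^{n-k-1}\rangle-\frac{Ch\theta}{\sqrt{(k+1)h}}.
\end{align*}
In the middle term, the integrand is nonnegative in $B_2$, and $\int_{|x|\ge2}(1+|x|)\mu_k\le Ch\theta$ by \eqref{eq:Kb}. Summing over $k$, we obtain $Y_0\ge\beta^nY_n-C\theta$. Finally $e^{-\Lambda}\le\beta^n\le1$ and $\int\chi g_n\ge c$, while \eqref{eq:zero} gives $Y_n\ge\langle\chi g_n,z^0-v^0\rangle-CI_n$. We conclude by \eqref{eq:Kc}.
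\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}
By symmetry and monotonicity, it is enough to prove the upper bound in \eqref{eq:main} for the maximal evolution. We rescale so that $\delta=R$, where $R\ge10$ is a dimensional constant fixed in Step~2. Since $\Theta_J(1)\le R^2\Theta_J(R)$, we can make $\theta(1+T)$ as small as we wish by choosing $c$ small in \eqref{eq:small}.

Let $F^k=\{U(\cdot,kh)\le-R\}$ and $D^k=\dist(\cdot,F^k)$. We consider only the indices with $kh\le T$ and $F^k\ne\emptyset$. By (D1) they form an initial segment of the integers, and for the others there is nothing to prove. Set
\[
M_k:=\sup_i\big(w^k_i-D^k(i)\big)+R,\qquad a_k:=A\big(\sqrt\theta+\theta kh\big).
\]
The dimensional constant $A$ is fixed in Step~3, and then $c$ is chosen so that $a_k\le1$. It suffices to show that $M_k\le a_k$. Since $U_0$ is $1$-Lipschitz, $M_0\le0$. Suppose, for contradiction, that $n\ge1$ is the first index with $M_n>a_n$.

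\emph{Step 1: the middle of the gap.} By (D1), $K*w^{n-1}\le D^n-R+2$. This is negative at a grid point nearest to any point of $F^n$. Hence \eqref{eq:R1} and the Lipschitz bound give $M_n\le3$. In particular $w^0,\dots,w^n$ are finite.

By \eqref{eq:R2}, the supremum defining $M_n$ may be restricted to $\{w^n\ge0\}$. So there is $j$ with
\[
w^n_j\ge0,\qquad M:=w^n_j-D^n(j)+R\in(a_n,3].
\]
Let $y\in F^n$ be a nearest point to $j$, so that $|j-y|\ge R-3$. Let $x_0\in[y,j]$ be at distance $R/2$ from $y$. Then $|x_0-j|\ge2$.

\emph{Step 2: a cylinder inside the gap.} Let $n_0=\max\{0,n-[1/h]\}$ and $n_0\le k\le n$. Let $i$ be a grid point nearest to $x_0$. In this step the constants do not depend on $R$. By (D1), $D^k(i)\le R/2+C$. Since $M_k\le3$, it follows that $w^k_i\le-R/2+C$. On the other hand,
\[
w^n_i\ge w^n_j-|j-x_0|-1=M-R/2-1.
\]
If $R$ is large, Lemma~\ref{lem:time} applies and gives $w^k_i\ge-R/2-C$. Using $M_k\le3$ again, we get $D^k(i)\ge R/2-C$. We can therefore fix $R$ so that
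\begin{equation}\label{eq:cyl}
-2R\le w^k<0\quad\text{and}\quad2\le D^k\le2R\qquad\text{in }B_2(x_0),\quad n_0\le k\le n.
\end{equation}

\emph{Step 3: comparison.} Let $W^k(x)=\sum_i\lambda_i(x)w^k_i$ be the multilinear interpolation of $w^k$. It is $\sqrt N$-Lipschitz, and interpolation commutes with $K$. By \eqref{eq:R1} and \eqref{eq:cyl}, $W^{k+1}\le K*W^k$ in $B_1(x_0)$ for $n_0\le k<n$.

The weights $\lambda_i(x)$ form a probability with mean $x$ and variance at most $N\e^2\le N\theta$. Hence, whenever $|x-p|\ge1$,
\[
\sum_i\lambda_i(x)|i-p|\le\sqrt{|x-p|^2+N\theta}\le|x-p|+N\theta.
\]
Taking for $p$ a projection of $x$ on $F^k$, and then $p=j$, we find
\begin{equation}\label{eq:interp}
W^k\le D^k-R+M_k+N\theta\ \text{ in }B_2(x_0),\qquad W^n\ge w^n_j-|\cdot-j|-N\theta\ \text{ in }B_1(x_0).
\end{equation}
Define
\[
v^k=W^k+R-a_n-N\theta,\qquad z^k=D^k+C\theta(k-n_0)h,
\]
with $C$ as in Lemma~\ref{lem:D}. Then $z^{k+1}\ge P_hz^k$ in $B_1(x_0)$, and $z^k-v^k\ge a_n-M_k\ge0$ in $B_2(x_0)$, for $n_0\le k<n$. Thus Proposition~\ref{prop:local} applies around $x_0$, with a dimensional $L$. It gives
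\[
Q:=\int(\chi\rho_\sigma)(x-x_0)\,(z^n-v^n)(x)\,dx\ge c(a_n-M_{n_0})-\frac{C\theta}{\sqrt{\theta+(n-n_0)h}}.
\]
If $n_0=0$, the right-hand side is at least $(cA-C)\sqrt\theta$. Otherwise $(n-n_0)h\ge1/2$ and $a_n-M_{n_0}\ge A\theta/2$. In both cases, for $A$ large, $Q\ge(cA/2-C)\theta$.

On the other hand, \eqref{eq:interp} and $M>a_n$ give, for $x\in B_1(x_0)$,
\[
(z^n-v^n)(x)\le|x-y|+|x-j|-|j-y|+C\theta\le C|x-x_0|^2+C\theta.
\]
The last inequality holds because $x_0\in[y,j]$ is at distance at least $2$ from both ends. Hence $Q\le C(\sigma^2+\theta)\le C\theta$. None of these constants depends on $A$, so a large $A$ gives a contradiction. \qed

\subsection{Convergence for arbitrary time steps}
\begin{proof}[Proof of Corollary~\ref{cor:conv}]
We first check that $\Theta_{K^\e}(r)\to0$ for every $r>0$. The function $\Psi(s)=s^2/2-1+\cos s$ is comparable to $s^2\min\{1,s^2\}$. By the definition of $h$ and \eqref{eq:symbol},
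\[
\frac1h\sum_jK^\e_j\sum_{l=1}^N\Psi(j_l/r)\to\frac N{r^2}-\frac N{r^2}=0.
\]
So the second term of \eqref{eq:Theta} tends to $0$. It follows that $h^{-1}\sum_jK^\e_j\Psi(j\cdot\xi)\to0$ for every $\xi$, and by \eqref{eq:symbol} the first term tends to $0$ as well. Thus \eqref{eq:small} holds with $m=1$ for any fixed $\delta$ and $T$, once $\e$ is small.

We prove the last inequality of \eqref{eq:limits} for the maximal evolution; the first is symmetric. By stability of viscosity solutions, the solutions $U^\e$ starting from $U_0^\e$ converge locally uniformly to $U$. So, for every compact $G\subset\{U(\cdot,t)<0\}$, Theorem~\ref{th:general} gives $w^{[t/h],\e}<\dist(\cdot,G)$ for small $\e$. If $U(x,t)\ge0$, we conclude by letting $G$ be a point. If $U(x,t)<0$, we take $G=\overline B_r(x)$ with $r<\dist(x,\{U(\cdot,t)\ge0\})$. Then $w_j^{[t/h],\e}\le|j-x|-r$ wherever $w_j^{[t/h],\e}\ge0$, and \eqref{eq:R2} gives $d^\e(x,t)\le-r+\sqrt N\e$.

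Finally, $\dist(x,\{U(\cdot,t)<0\})$ satisfies (D1), as an infimum of functions which do. It is therefore continuous in $t$, for all $x$, outside a countable set of times. At a time of continuity, the absence of fattening implies $\{U(\cdot,t)\le0\}=\overline{\{U(\cdot,t)<0\}}$. The same argument applies to $-U$, so the bounds in \eqref{eq:limits} agree. The convergence is locally uniform because the $w^{k,\e}$ are $1$-Lipschitz.
\end{proof}

\section{Optimality: evolution of a slab}\label{sec:lower}

For a unit vector $\nu$, the function $U_0(x)=|x\cdot\nu|-\delta$ is a stationary solution of the level set equation. We show that the scheme nevertheless erodes the slab $\{U_0\le0\}$.

\begin{theorem}\label{th:slab}
Let $K$ be any kernel, and let $\delta>0$ satisfy $\Theta_K(\delta)\le c$. There is a unit vector $\nu$ such that every discrete evolution from $|x\cdot\nu|-\delta$ satisfies $w^k>0$ on $\ez$ as soon as $kh\ge C\delta^4/\e^2$.
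\end{theorem}

\subsection{A lower barrier}
\begin{lemma}\label{lem:erosion}
Let $|\nu|=1$, $R>0$ and $\Sigma=\{j\in\ez:|j\cdot\nu|\le R\}$. Given numbers $g_j\ge|j\cdot\nu|$ for $j\in\Sigma$, set $a_i=\inf_{j\in\Sigma}(g_j+|i-j|)$. Let $\kappa\ge0$, and assume that for every $j\in\Sigma$ there is $i\in\ez$ with
\begin{equation}\label{eq:witness}
|i\cdot\nu|\ge R,\qquad(K*a)_i\ge g_j+|i-j|+\kappa.
\end{equation}
If $w^0\ge a-b$ for some $b<R$, then every discrete evolution satisfies $w^k\ge a-b+k\kappa$.
\end{lemma}
\begin{proof}
It is enough to consider the minimal evolution. Suppose the inequality holds for $k$, and let $u=K*w^k$. Since $a_i\ge|i\cdot\nu|$, Jensen's inequality gives $u_i\ge|i\cdot\nu|-b$. By the analogue of \eqref{eq:R1} for $\sd^-$, we have $w^{k+1}_i\ge u_i>0$ wherever $|i\cdot\nu|\ge R$. In particular $\{w^{k+1}\le0\}\subset\Sigma$. For $j\in\Sigma$ and $i$ as in \eqref{eq:witness},
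\[
w^{k+1}_j\ge u_i-|i-j|\ge g_j-b+(k+1)\kappa.
\]
The analogue of \eqref{eq:R2} is $w^{k+1}_i=\inf_{j:w^{k+1}_j\le0}(w^{k+1}_j+|i-j|)$, and it completes the induction.
\end{proof}

For a slab parallel to the grid, this gives the erosion caused by the tails of the kernel.

\begin{corollary}\label{cor:axis}
Let $X$ be a random vector with law $K$, and let $0<\delta<R$ with $R\in\e\N$. Every discrete evolution from $|x_1|-\delta$ satisfies $w^k\ge-\delta+2k\,\E(X_1-R)_+$.
\end{corollary}
\begin{proof}
Take $\nu=e_1$ and $g_j=|j_1|$, so that $a_i=|i_1|$. For $j\in\Sigma$, let $i$ be a nearest point with $|i_1|=R$. Then $g_j+|i-j|=R$ and $(K*a)_i=R+2\,\E(X_1-R)_+$.
\end{proof}

\subsection{A tilted slab}
\begin{proof}[Proof of Theorem~\ref{th:slab}]
We rescale so that $\e=1$. By \eqref{eq:steps}, $\delta$ is large when $c$ is small. Set
\[
R=2\delta,\qquad L=\lceil50R\rceil,\qquad V=L^{-3},\qquad q_0=Le_1+e_2,\qquad\nu=q_0/|q_0|.
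\]
We apply Lemma~\ref{lem:erosion} with $g_j=|j\cdot\nu|+\frac V2(j\cdot\nu)^2$. Taking for $j$ a grid point nearest to $i-(i\cdot\nu)\nu$, we see that $a_i\le|i\cdot\nu|+\sqrt N+1$. So $w^0\ge a-b$ with $b=\delta+\sqrt N+1<R$. We shall prove \eqref{eq:witness} with $\kappa=Vh/20$. It then follows that $w^k>0$ once $kh\ge20RL^3$, which proves the theorem.

\emph{Step 1: choice of $i$.} Fix $j\in\Sigma$. By symmetry we may assume $j\cdot\nu\ge0$. Let
\[
\mu=1+V\,j\cdot\nu\in[1,1+VR],\qquad f(q)=|q|-\mu\,q\cdot\nu,\qquad\varphi(x)=f(xe_1+e_2).
\]
The function $\varphi$ is convex, $\varphi'(L)\in[-VR,0]$, and $\varphi''(x)=(1+x^2)^{-3/2}\ge V/8$ on $[0,3L/2]$. Hence $\varphi$ has a minimizer $x_*$ over $\Z$ in $[L,L+9R]$. We set $q=x_*e_1+e_2$ and $i=j+q$. Then $i\cdot\nu\ge L\ge R$.

Let $p\in\Z^N$ and $j'\in\Sigma$, and write
\[
q'=i+p-j',\qquad z=p\cdot\nu,\qquad z'=(q'-q)\cdot\nu.
\]
Then $(j'-j)\cdot\nu=z-z'$, so $|z-z'|\le2R$ and $g_{j'}\ge g_j+\mu(z-z')+\frac V2(z-z')^2$. Therefore
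\begin{equation}\label{eq:Phi}
g_{j'}+|i+p-j'|\ge g_j+|q|+\mu z+\Phi,\qquad\Phi:=f(q')-f(q)+\tfrac V2(z-z')^2.
\end{equation}

\emph{Step 2: a bound on $\Phi$.} Choose $s\in\{-1,1\}$ with $s\varphi'(x_*)\ge0$. We claim that
\begin{equation}\label{eq:Phibound}
\Phi\ge\tfrac V{18}(sz)_+^2-13Vz^2\,\one_{\{|z|>R\}}.
\end{equation}
Let $\lambda=(q'-q_0)\cdot\nu$, so that $|\lambda|\le|z|+11R$. Since $f(q)\le f(q_0)$ and $|q_0|=q_0\cdot\nu$,
\begin{equation}\label{eq:cost}
f(q')-f(q)\ge|q'|-q'\cdot\nu-VR|\lambda|.
\end{equation}
If $|z|>R$, the right-hand side is at least $-12Vz^2$, and \eqref{eq:Phibound} holds. Assume now $|z|\le R$, so that $|\lambda|\le12R$. There are two cases.

Suppose first that $q'\notin q+\Z e_1$. The projection of $q'$ on $\R\nu$ is $q_0+\lambda\nu$, and $|\lambda\nu_2|\le1/2$. Comparing the last $N-1$ coordinates, we see that $\dist(q',\R\nu)\ge1/2$. Since $0<q'\cdot\nu\le2L$, this gives
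\[
|q'|-q'\cdot\nu\ge\frac1{20L}\ge125VR^2.
\]
By \eqref{eq:cost}, $\Phi\ge VR^2\ge Vz^2$.

Suppose next that $q'=q+le_1$ with $l\in\Z$. Then $z'=l\nu_1$ and $|l|\le4R$, so $x_*+l\in[0,3L/2]$. By minimality $f(q')\ge f(q)$, hence $\Phi\ge\frac V2(z-z')^2$. This proves \eqref{eq:Phibound} if $sz\le0$ or $sl\le0$. If $sl>0$, Taylor's formula gives $f(q')-f(q)\ge Vl^2/16$, and thus
\[
\Phi\ge\tfrac V{16}(z')^2+\tfrac V2(z-z')^2\ge\tfrac V{18}z^2.
\]

\emph{Step 3: averaging.} We insert \eqref{eq:Phibound} in \eqref{eq:Phi}, take the infimum over $j'$, and sum against $K_p$. Since $K$ is even, the term $\mu z$ disappears. Moreover, by \eqref{eq:Theta},
\[
\sum_pK_p(s\,p\cdot\nu)_+^2=\frac12\sum_pK_p(p\cdot\nu)^2\ge h\big(1-\Theta_K(R)\big),\qquad\sum_{|p|>R}K_p|p|^2\le h\,\Theta_K(R).
\]
For $c$ small we obtain $(K*a)_i\ge g_j+|q|+Vh/20$, which is \eqref{eq:witness}.
\end{proof}

\section{Applications: explicit scheme, discrete heat flow, implicit Laplacian}\label{sec:applic}

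\begin{proof}[Proof of Theorem~\ref{th:optimal}]
(1) For the explicit kernel we take $J=K$. For the heat kernel we take $J=e^{(h/m)\Delta_\e}\one_0$, with $m$ so large that $h/m\le\e^2$. In both cases $\Theta_J(r)\le C\e^2/r^2$, by \eqref{eq:kernels}. Let $\delta=A\delta(t)$ with $A\ge1$. Since $t\ge\e^2$ and $n\ge3$,
\[
\Theta_J(\delta)(1+t/\delta^2)\le CA^{-2},\qquad e^{-c\delta^2/h}(1+t/\delta^2)\le n^{-cA^2}(1+n).
\]
So \eqref{eq:small} holds with $T=t$ for a dimensional $A$, and Theorem~\ref{th:general} applies.

(2) Let $\delta_1=(\e^2t)^{1/4}$ and $\delta_2=\sqrt{h\log n}$. Suppose first that $\delta_2\le2\delta_1$. Then
\[
\delta_1^2\ge\max\big\{\sqrt{C_*}\,\e^2,\tfrac14h\log C_*\big\}.
\]
Let $\delta=c'\delta_1$, with $c'$ so small that $C\delta^4/\e^2\le t$ for the constant $C$ of Theorem~\ref{th:slab}. If $C_*$ is large, then $\Theta_K(\delta)\le C(h+\e^2)/\delta^2$ is small, and that theorem gives the result.

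Suppose now that $\delta_2>2\delta_1$. This means that $h/\e^2>16n/(\log n)^2$, and the right-hand side is at least $\log n$. In particular $K$ is the heat kernel, which also proves the last assertion of the theorem. Let $l=[\frac14\log n]$. We have $l\ge4$ if $C_*$ is large, and $h/l\ge\e^2$. If $X$ has law $K$, then $X_1$ is a sum of $l$ independent copies of a symmetric variable $Y$ with
\[
\E Y^2=2h/l,\qquad\E Y^4=12(h/l)^2+2\e^2h/l\le14(h/l)^2.
\]
The Paley--Zygmund inequality gives $\mathbb P(Y\ge\sqrt{h/l})\ge1/28$. Hence $\mathbb P(X_1\ge\sqrt{lh})\ge28^{-l}\ge1/n$. Let $\delta=\frac14\sqrt{lh}\ge\e$, and choose $R\in\e\N\cap(\delta,2\delta]$. Then $\E(X_1-R)_+\ge2\delta/n$, and Corollary~\ref{cor:axis} gives $w^n\ge3\delta>0$ for the datum $|x_1|-\delta$. Since $\delta\ge c\delta(t)$, the proof is complete.
\end{proof}

For the implicit kernel, \eqref{eq:omega} bounds the error by $C((h+\e^2)t)^{1/4}$ when $t\ge h+\e^2$. If $h\le\e^2$ and $t/\e^2$ is large, Theorem~\ref{th:slab} shows that this bound is optimal.

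\begin{remark}
In terms of $\omega_K$ alone, \eqref{eq:omega} is optimal for every $h$. Let $\omega\ge2(h+\e^2)$, let $\ell\in4\e\N$ satisfy $\ell^2\ge\omega$, and set $\lambda=\omega h/\ell^4\le1/2$. Consider
\[
K=(1-\lambda)K'+\frac\lambda{2N}\sum_{l=1}^N(\one_{\ell e_l}+\one_{-\ell e_l}),
\]
where $K'$ is the discrete heat kernel for which $K$ has time step $h$. Then $\omega_K$ is comparable to $\omega$. By Corollary~\ref{cor:axis} with $R=\ell/2$, the slab $\{|x_1|\le\ell/4\}$ has disappeared once $kh\ge N\ell^4/\omega$.
\end{remark}

\begin{remark}
The slabs can be replaced by bounded sets. By comparison, the discrete evolutions from $\max\{|x\cdot\nu|-\delta,|x|-r\}$ become positive no later than the times found above. By stability, the corresponding value $U(0,t)$ tends to $-\delta$ as $r\to\infty$.
\end{remark}

\section{Extension: smooth flows}\label{sec:smooth}

For a smooth flow we can estimate the distance function itself, with an error which is linear in $\omega_K$.

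\begin{theorem}\label{th:smooth}
Let $E(t)$, $0\le t\le T$, be compact sets whose boundaries form a smooth mean curvature flow, and let $d(\cdot,t)=d_{E(t)}$. There are $C,\omega_0>0$, depending only on this flow, with the following property. If $K$ is isotropic and $\omega_K\le\omega_0$, then every discrete evolution from $d(\cdot,0)$ satisfies
\[
\sup_i|w^k_i-d(i,kh)|\le C\Big(\omega_K+\min\Big\{\sqrt\e,\frac\e{\sqrt h}\Big\}\Big)\qquad(kh\le T).
\]
\end{theorem}

For the heat and implicit kernels, the error is thus $O(h+\sqrt\e)$ for all $h$, and $O(\e^{2/3})$ for $h=\e^{2/3}$.

\begin{proof}
We prove the upper bound for the maximal evolution. The lower bound follows from the same argument applied to $-d$. Constants may now depend on the flow, and a superscript $k$ denotes the value at time $kh$. Write $\omega=\omega_K$.

The function $d$ is Lipschitz in time. For some $r_0>0$ it is smooth in $\{|d|\le3r_0\}$, where $|\partial_td-\Delta d|\le C|d|$. By Taylor's formula and $h\le\omega$,
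\begin{equation}\label{eq:cons}
K*d^k\le d^{k+1}+Ch(|d^{k+1}|+\omega)\ \text{ if }|d^{k+1}|\le r_0,\qquad K*d^k\le d^{k+1}+C\sqrt h\ \text{ everywhere}.
\end{equation}
Fix a smooth $\eta:\R\to[0,1]$, equal to $0$ on $[-3,-2]$ and to $1$ outside $(-4,-1)$. Set
\[
\ell=\min\{\sqrt\e,\e/\sqrt h\},\qquad p=A\e^2/\ell,\qquad b(t)=(\omega+\ell)e^{Bt},\qquad z=d+b,\qquad\phi=z+p\,\eta(z/\ell).
\]
We choose $A$, then $B$, then $\omega_0$. For $\omega_0$ small, the quantities $\ell$, $\e/\ell$, $p/\ell$, $b$, $b'$ and $Bh$ are as small as we need. We show by induction that $w^k\le\phi^k$, which is clear for $k=0$ and implies the result.

The function $\psi=\eta(z/\ell)$ satisfies $|\nabla^2\psi|+|\partial_t\psi|\le C\ell^{-2}$. Hence
\[
p\,|K*\psi^k-\psi^{k+1}|\le Cp\min\{1,h/\ell^2\}\le CAh\ell.
\]
Let $u=K*w^k\le K*\phi^k$. We have $|d|\le|z|+b$ and $b^{k+1}-b^k\ge Bhb^{k+1}/2$. So, for $B$ large, \eqref{eq:cons} gives
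\[
u\le\phi^{k+1}+Ch\big(|z^{k+1}|-4\ell\big)\qquad\text{where }|d^{k+1}|\le r_0.
\]
Together with the second bound in \eqref{eq:cons}, this shows that $u<0$ on $\{z^{k+1}\le-\ell\}$. It also shows that $u\le\phi^{k+1}$ in the layer $\{-4\ell\le z^{k+1}\le-\ell\}$. By \eqref{eq:R1}, $w^{k+1}\le\phi^{k+1}$ in this layer.

Now let $w^{k+1}_j\ge0$, so that $z^{k+1}(j)>-\ell$. Move from $j$, in the direction of decreasing $d^{k+1}$, along the normal line through a nearest point of $\partial E((k+1)h)$. We reach a point $x$ with
\[
z^{k+1}(x)=-5\ell/2,\qquad z^{k+1}(j)=z^{k+1}(x)+|x-j|.
\]
The function $z^{k+1}+|\cdot-j|$ is minimal at $x$, and its Hessian is bounded by $C/\ell$ in $B_{\ell/2}(x)$, with $C$ independent of $A$ and $B$. At a grid point $i$ nearest to $x$ we have $\phi^{k+1}=z^{k+1}$. Therefore, if $A$ is large,
\[
w^{k+1}_j\le z^{k+1}(i)+|i-j|\le z^{k+1}(j)+C\e^2/\ell\le z^{k+1}(j)+p.
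\]
By \eqref{eq:R2}, $w^{k+1}\le z^{k+1}+p$ on the whole grid. Outside the layer, this is the inequality $w^{k+1}\le\phi^{k+1}$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Two rates obtained here are not known to be optimal. The first is the term $(ht)^{1/4}$ for the implicit kernel when $h\gg\e^2$. The second is the spatial term in Theorem~\ref{th:smooth}. The slabs of Section~\ref{sec:lower} become thinner as $\e\to0$, so they do not rule out a better rate for a fixed smooth flow. We have not considered the nonlinear and the strip-restricted redistancing operators of \cite[Secs.~5 and~8.1]{CDM}.

\appendix
\section{Estimates on iterated kernels}\label{app}

We prove Lemma~\ref{lem:kernel}. Let $\tau=h/m$ be the time step of $J$, so that $\tau\le\theta$ by \eqref{eq:steps}. We identify $J$ with the corresponding convolution operator and write $P=P_\tau$. For $\lambda>0$, set $\|f\|_\lambda=\int(1+|x|/\lambda)|f|\,dx$. Then $\|f*g\|_\lambda\le\|f\|_\lambda\|g\|_\lambda$, and
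\begin{equation}\label{eq:stable}
\|J^aP_tf\|_\lambda\le(1+\sqrt{2N})\|f\|_\lambda\qquad\text{if }a\tau+t\le\lambda^2.
\end{equation}

\begin{lemma}\label{lem:cons}
Let $\sqrt\tau\le s\le\lambda\le2$. If $\|\nabla^lf\|_\lambda\le Ms^{-l}$ for $0\le l\le4$, then $\|(J-P)f\|_\lambda\le CM\tau\theta s^{-4}$.
\end{lemma}
\begin{proof}
Let $r_j=\frac12\big(f(\cdot+j)+f(\cdot-j)\big)-f-\frac12\nabla^2f\,j\cdot j$. If $|j|\le s$, Taylor's formula gives $\|r_j\|_\lambda\le CM|j|^4/s^4$. If $|j|>s$, the triangle inequality gives $\|r_j\|_\lambda\le CM|j|^2/s^2$. Summing against $J_j$ and using $\Theta_J(s)\le4\theta/s^2$, we get
\[
\|Jf-f-\tau\Delta f\|_\lambda\le CM\tau\,\Theta_J(s)s^{-2}\le CM\tau\theta s^{-4}.
\]
Finally, $Pf-f-\tau\Delta f=\int_0^\tau(\tau-t)P_t\Delta^2f\,dt$ has norm at most $CM\tau^2s^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We use the identity
\begin{equation}\label{eq:tele}
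J^k-P^k=\sum_{a+b=k-1}J^aP^b(J-P).
\end{equation}
Taking $k=m$ and $s=\lambda=1$, we obtain \eqref{eq:Ka} from \eqref{eq:stable} and Lemma~\ref{lem:cons}.

The Gaussian integral in \eqref{eq:Kb} is at most $Che^{-c_*/h}$. For the sum, fix a smooth probability density $\zeta$ supported in $B_{1/16}$. By \eqref{eq:Ka},
\[
\sum_{|j|\ge1/4}|j|K_j\le2\int_{|x|\ge3/16}|x|\,K*\zeta\le2\int_{|x|\ge3/16}|x|\,P_h\zeta+Ch\theta\le4\int_{|y|\ge1/8}|y|\Gamma_h+Ch\theta.
\]

For \eqref{eq:Kc} we use an induction of the kind introduced by Bergstr\"om \cite{Ber} for the central limit theorem. Fix $n$ with $n\tau\le1$, and set
\[
s_k=\sqrt{\sigma^2+k\tau},\qquad\lambda=s_n,\qquad f_k=(J^k-P^k)\rho_\sigma,\qquad H=\max_{k\le n}s_k^2\|f_k\|_\lambda<\infty.
\]
Fix $\tilde\rho$ whose Fourier transform is smooth, compactly supported and equal to $1$ on $B_1$. Then $f_a=f_a*\tilde\rho_\sigma$ for every $a$. The bound \eqref{eq:schwartz} also holds for $\tilde\rho$, so Lemma~\ref{lem:cons} gives, for $b\le n$,
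\[
\|(J-P)P^b\rho_\sigma\|_\lambda+\|(J-P)P^b\tilde\rho_\sigma\|_\lambda\le C\tau\theta s_b^{-4}.
\]
Apply \eqref{eq:tele} to $\rho_\sigma$, with $1\le k\le n$. If $b\ge a$, then $s_k^2\le2s_b^2$, and the corresponding term has norm at most $C\tau\theta s_k^{-4}$. If $a>b$, then $s_k^2\le2s_a^2$, and the term equals
\[
(J-P)P^{k-1}\rho_\sigma+f_a*(J-P)P^b\tilde\rho_\sigma.
\]
Its norm is at most $C\tau\theta s_k^{-4}+CHs_k^{-2}\tau\theta s_b^{-4}$. Since $k\tau\le s_k^2$ and $\sum_{b\ge0}\tau s_b^{-4}\le2/\sigma^2$, summation gives
\[
H\le C\theta+\frac{C\theta}{\sigma^2}H=C\theta+\frac C{C_0}H,
\]
with $C$ independent of $C_0$. Choosing $C_0$ large, we obtain $H\le C\theta$. Hence $\int|x||f_n|\,dx\le\lambda\|f_n\|_\lambda\le C\theta/s_n$. When $n$ is a multiple of $m$, this is \eqref{eq:Kc}.
\end{proof}

\end{document}
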